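\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\inte}{int}

\title{Shortest Curves to Inspect a Convex Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is NP-hard to compute the length of the shortest closed curve in Euclidean $3$-space from which the whole surface of a given convex polytope can be seen, even up to an inverse polynomial error. The same holds for open curves, and for the shortest tour or path which meets a given finite family of planes. This answers the open question of whether the traveling salesman problem for planes is NP-hard, and shows that the known approximation scheme for that problem cannot be made fully polynomial unless $\mathrm{P}=\mathrm{NP}$.
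\end{abstract}

\maketitle

\section{Introduction}

How does one find the shortest orbit for surveying an asteroid which is convex but not round? We say that a curve $\gamma$ in $\R^3$ \emph{inspects} a convex body $P$ if $\gamma$ avoids the interior of $P$, and every boundary point of $P$ is joined to a point of $\gamma$ by a segment which also avoids that interior. For the unit ball, Ghomi and Wenk \cite{gw2021} proved Zalgaller's conjecture \cite{zalgaller} that the shortest closed inspection curve has length $4\pi$ and consists of four semicircles. For a convex polygon in the plane, the shortest closed inspection curve can be computed in linear time \cite{ntafos-gewali}. One may therefore hope for a general method in space. We show that no efficient method exists, unless $\mathrm{P}=\mathrm{NP}$:

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let the input be a convex polytope $P\subset\R^3$ with $m$ facets, given by $m$ linear inequalities with integer coefficients of absolute value at most $m^C$. Then it is NP-hard to approximate, within the factor $1+m^{-C}$, either of the following:
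\begin{enumerate}
\item[(i)] the length of the shortest closed curve which inspects $P$;
\item[(ii)] the length of the shortest closed curve which meets the planes of all facets of $P$.
\end{enumerate}
Both statements remain true if the curves are not required to be closed.
\end{thm}

Problem (ii) is a special case of the \emph{traveling salesman problem with hyperplane neighborhoods}, which asks for the shortest tour or path meeting finitely many given hyperplanes of $\R^d$. It is the finite version of the sphere inspection problem, in which the planes are all the tangent planes of a sphere. For $d=2$ the shortest tour can be found in polynomial time \cite{jonsson}. The case $d=3$ was raised by Dumitrescu and Mitchell \cite{dumitrescu-mitchell}. For each fixed $d$, Dumitrescu and T\'oth \cite{dumitrescu-toth} gave a constant factor approximation. Then Antoniadis, Fleszar, Hoeksma, and Schewior \cite{afhs} gave a polynomial time approximation scheme for tours and for paths, and recorded that NP-hardness was open. We are not aware of a later solution. Orthogonal projection does not increase length, so taking products of the planes in Theorem \ref{thm:main} with $\R^{d-3}$ gives:

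\begin{cor}\label{cor:tsp}
For each fixed $d\geq 3$, the tour and path versions of the traveling salesman problem with hyperplane neighborhoods in $\R^d$ are strongly NP-hard. Neither has a fully polynomial time approximation scheme, unless $\mathrm{P}=\mathrm{NP}$.
\end{cor}

Hardness was known for visiting points in $\R^2$ \cite{papadimitriou}, for visiting lines in $\R^3$ (see \cite{aklv}), and for inspecting the inside of a nonconvex polyhedron \cite{chin-ntafos}. In those problems the difficulty lies in choosing the order of the visits. Planes behave differently, since a curve meets a plane as soon as its convex hull does. In our examples every nearly optimal curve stays close to one polygon which is known in advance. The difficulty lies in deciding which vertex should be responsible for which plane.

The proof is a reduction from the planar monotone satisfiability problem of de Berg and Khosravi \cite{deberg-khosravi} (Section \ref{sec:prelim}). To a formula we associate a space polygon $\Gamma$, which oscillates slightly above and below a regular planar polygon. The positive clauses become faces on the top of its convex hull, and the negative clauses become faces on the bottom (Section \ref{sec:polygon}). We push support planes of these faces outward by a small distance $\epsilon$. We also pass two nearly vertical planes, called \emph{pins}, through each vertex. Together with a few auxiliary planes, these bound the polytope $P$ (Section \ref{sec:polytope}).

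The two pins at a vertex intersect along the binormal of $\Gamma$. Hence a vertex may slide up or down a distance $2\epsilon$, without leaving its pins, at a cost of order $\epsilon^2$ in length. A satisfying assignment tells us how to slide the vertices so that every plane is met (Section \ref{sec:upper}). For the converse we show that a curve of nearly the same length as $\Gamma$ must meet the pins in their natural order (Section \ref{sec:order}). This is done by a Crofton type estimate, which plays the part of the horizon estimate in \cite{ghomi2018,gw2021}. We then show that such a curve cannot go both up and down at the same vertex, so it determines a satisfying assignment (Section \ref{sec:lower}). Rounding the coefficients completes the proof (Section \ref{sec:proof}).

The problem of finding the shortest curve which meets a given family of hyperplanes is a form of Bellman's problem of escaping from a forest; see \cite{joris}, \cite[A30]{cfg}, and \cite{ahks,gw2024} for spheres in higher dimensions. We should point out two limits of our result. First, it does not bear on Zalgaller's remaining problems for specific shapes \cite{zalgaller,ghomi2018}. Second, a curve may inspect a polytope without containing it in its convex hull, and we do not determine the complexity of the containment problem.

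\section{Preliminaries: Targets and Planar Formulas}\label{sec:prelim}

We write $\langle\cdot,\cdot\rangle$, $|\cdot|$, and $o$ for the inner product, norm, and origin of $\R^3$, and identify $\R^2$ with the horizontal plane through $o$. Curves are rectifiable and parameterized by arclength, and $L(\gamma)$ is the length of $\gamma$. The domain of a closed curve is a circle. By an \emph{open} curve we mean one which is not required to be closed.

A \emph{target} is a closed half-space $H=\{x\mid\langle\nu,x\rangle\geq d\}$, and a curve \emph{visits} $H$ if it has a point in $H$. The \emph{polytope} of a finite family of targets is the intersection of the opposite half-spaces $\{x\mid\langle\nu,x\rangle\leq d\}$.

\begin{lem}\label{lem:inspect}
Let $P$ be the polytope of a family of targets. Suppose that $P$ is a convex body, and the boundary plane of each target contains a facet of $P$. Then a curve inspects $P$ if and only if it avoids $\inte(P)$ and visits every target.
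\end{lem}
\begin{proof}
Let $F$ be the facet which corresponds to the target $H$. If $q\in H$ and $p\in F$, then the segment $pq$ lies in $H$, and so avoids $\inte(P)$. If $q\notin H$ and $p$ is in the relative interior of $F$, then $pq$ enters $\inte(P)$ near $p$.
\end{proof}

A \emph{planar formula} $\Phi$ in the Boolean variables $\xi_1,\dots,\xi_n$ consists of two families of subsets of $\{1,\dots,n\}$, called \emph{positive} and \emph{negative clauses}, such that:
\begin{enumerate}
\item[(a)] each clause has two or three elements;
\item[(b)] no clause contains another clause of the same sign;
\item[(c)] if $S$, $S'$ are clauses of the same sign, then there are no $i<j<k<l$ with $i,k\in S$ and $j,l\in S'$.
\end{enumerate}
An assignment of truth values \emph{satisfies} $\Phi$ if each positive clause contains the index of a true variable, and each negative clause contains the index of a false one.

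\begin{lem}[de Berg--Khosravi \cite{deberg-khosravi}]\label{lem:sat}
It is NP-hard to decide whether a planar formula is satisfiable.
\end{lem}
\begin{proof}
It is proved in \cite{deberg-khosravi} that satisfiability is NP-complete for the following formulas. Each clause has at most three literals, which are all positive or all negative. Furthermore, the formula comes with a drawing without crossings in which the variables lie along a line, the positive clauses lie above it, and the negative clauses lie below it. Such a drawing gives (c). A clause with one element forces the value of a variable, which we substitute into the formula. Repeating this step, we either decide the formula or obtain (a). Deleting each clause which contains another one of the same sign then gives (b). These operations preserve (c) and satisfiability.
\end{proof}

From now on $\Phi$ is a fixed planar formula. By adding unused variables we may assume that $n$ exceeds any given absolute constant. Set
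$$
K:=8n,\qquad N:=32K,\qquad \theta:=2\pi/N.
$$
Only polynomial bounds will matter, so we use the following conventions. For $x>0$, \emph{$O(x)$ denotes a quantity of absolute value at most $N^Ax$, and $\Omega(x)$ denotes a quantity which is at least $N^{-A}x$}, where $A$ is an absolute constant. As usual, $o(1)$ denotes a quantity which tends to $0$ as $n\to\infty$, uniformly in all other data. Finally, set
$$
\eta:=N^{-r},\qquad \epsilon:=\eta^3,\qquad \tau:=\eta^5,
$$
where $r$ is a large absolute integer. The exponents $A$ will not depend on $r$, and only finitely many of them will occur. So we may choose $r$ last, in such a way that each quantity $O(\eta)$ below is smaller than each quantity $\Omega(1)$.

\section{The Polygon of a Formula}\label{sec:polygon}

Here we assign heights to the vertices $q_i:=(\cos(i\theta),\sin(i\theta))$ of a regular $N$-gon, where $i$ is taken modulo $N$. Let $h_i$ be the sequence of period $8$ with
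$$
(h_0,\dots,h_7):=(0,\;3.1,\;4,\;3.1,\;0,\;-3.1,\;-4,\;-3.1).
$$
It has the symmetries $h_{4-i}=h_i$ and $h_{-i}=-h_i$. The variable $\xi_j$ will be represented by the three indices
$$
a_j:=8j-6,\qquad b_j:=8j-4,\qquad c_j:=8j-2,
$$
where $h$ takes the values $4$, $0$, and $-4$ respectively. These indices are even, and lie strictly between $0$ and $K$.

Suppose that heights $z_i$ have been chosen. An affine function $f\colon\R^2\to\R$ is a \emph{roof} with \emph{contact set} $I$ if $f(q_i)=z_i$ for $i\in I$, and $f(q_i)-z_i=\Omega(1)$ for $i\notin I$. It is a \emph{floor} if the last condition is replaced by $z_i-f(q_i)=\Omega(1)$. The next lemma uses the standard way of lifting a subdivision of a convex polygon, by adding one crease for each chord.

\begin{lem}\label{lem:clauses}
There are heights $z_i=h_i+o(1)$ with the following properties. For each positive clause $S$ there is a roof with contact set $\{a_j\mid j\in S\}$, which equals $4+o(1)$ on the unit disk. For each negative clause $S$ there is a floor with contact set $\{c_j\mid j\in S\}$, which equals $-4+o(1)$ on the unit disk.
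\end{lem}
\begin{proof}
Consider the chords $q_{a_j}q_{a_k}$, where $j\neq k$ belong to a common positive clause. By (c) they do not cross, so there are at most $2n$ of them. For each such chord $e$, let $\lambda_e$ be a signed distance from the line through $e$. For a positive clause $S$, let $Q_S:=\{q_{a_j}\mid j\in S\}$, and let $\sigma_e\in\{-1,0,1\}$ be the sign of $\lambda_e$ at the centroid of $Q_S$. Set
$$
\phi:=\sum_e|\lambda_e|,\qquad \phi_S:=\sum_e\sigma_e\lambda_e.
$$
Both functions are bounded by $4n\leq N$ in absolute value on the unit disk, and each term $|\lambda_e|-\sigma_e\lambda_e$ of $\phi-\phi_S$ is nonnegative. Since the chords do not cross, no $\lambda_e$ takes both signs on $Q_S$. Thus $\phi=\phi_S$ on $Q_S$.

Now let $q_i\notin Q_S$. If $S$ has two elements, let $e$ be its chord, for which $\sigma_e=0$. If $S$ has three elements, let $e$ be the side of the triangle $Q_S$ which separates $q_i$ from the centroid. In both cases $\phi(q_i)-\phi_S(q_i)\geq|\lambda_e(q_i)|$. The distance from a point of the unit circle to the line of a chord is half the product of its distances to the ends of the chord. So $|\lambda_e(q_i)|\geq2\sin^2(\theta/2)=\Omega(1)$.

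Put $z_i:=4-\phi(q_i)/N^2$ for all $i\equiv2\pmod 8$. Likewise put $z_i:=-4+\psi(q_i)/N^2$ for all $i\equiv 6\pmod 8$, where $\psi$ is formed like $\phi$ from the negative clauses and the points $q_{c_j}$. For the other indices put $z_i:=h_i$. Then $4-\phi_S/N^2$ is the required roof, and the floors are obtained in the same way.
\end{proof}

We fix these heights, and call the functions in Lemma \ref{lem:clauses} the \emph{clause functions}. We need two more kinds of affine functions. For odd $i$, the \emph{ear} at $i$ takes the values $z_{i-1}$, $z_i$, $z_{i+1}$ at $q_{i-1}$, $q_i$, $q_{i+1}$. For $1\leq j\leq n$, the \emph{lower link} of $\xi_j$ takes the values $z_{a_j}$, $3.05$, $z_{b_j}$ at $q_{a_j}$, $q_{a_j+1}$, $q_{b_j}$. The \emph{upper link} of $\xi_j$ takes the values $z_{b_j}$, $-3.05$, $z_{c_j}$ at $q_{b_j}$, $q_{b_j+1}$, $q_{c_j}$. The links will carry the value of $\xi_j$ from $a_j$ to $c_j$, while the ears will keep the polytope out of the way of the curve.

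For any affine function $f$ and index $i$ we have
\begin{equation}\label{eq:expansion}
f(q_{i+k})=f(q_i)+\beta\,\frac{\sin(k\theta)}{\sin(\theta)}+\kappa\,\frac{1-\cos(k\theta)}{1-\cos(\theta)},
\end{equation}
where
$$
\beta=\beta_i(f):=\frac{f(q_{i+1})-f(q_{i-1})}{2},\qquad
\kappa=\kappa_i(f):=\frac{f(q_{i+1})+f(q_{i-1})}{2}-f(q_i).
$$
For bounded $k$, the two quotients in \eqref{eq:expansion} are $k+o(1)$ and $k^2+o(1)$. Note also that the clause functions, ears, and links all have gradient $O(1)$.

\begin{lem}\label{lem:ears}
The ear at $i$ is a floor if $h_i>0$, and a roof if $h_i<0$, with contact set $\{i-1,i,i+1\}$. The lower link of $\xi_j$ is a floor with contact set $\{a_j,b_j\}$. The upper link is a roof with contact set $\{b_j,c_j\}$.
\end{lem}
\begin{proof}
The equalities hold by definition. For the inequalities we use only that $z_i=h_i+o(1)$. So by the symmetries of $h$ we may assume that $f$ is the ear at $3$, or the lower link of $\xi_1$. Apply \eqref{eq:expansion} with $i=3$, where $f(q_3)\leq4$, $|\beta|\leq 3$, and $\kappa\leq-1$. With $s:=|\sin(k\theta/2)|/\sin(\theta/2)$ we obtain $f(q_{3+k})\leq 4+6s-s^2$. If $13\leq|k|\leq N/2$, then $s\geq 2|k|/\pi\geq8$, and so $f(q_{3+k})\leq-12$.

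At the remaining indices, $f(q_{2+k})$ is within $o(1)$ of a quadratic polynomial in $k$. This is $4+0.2k-1.1k^2$ for the ear, and $4+0.1k-1.05k^2$ for the link. Their values are as follows.
$$
\begin{array}{c|ccccccc}
k & -3 & -2 & -1 & 0 & 1 & 2 & 3\\ \hline
h_{2+k} & -3.1 & 0 & 3.1 & 4 & 3.1 & 0 & -3.1\\
\text{ear} & -6.5 & -0.8 & 2.7 & 4 & 3.1 & 0 & -5.3\\
\text{link} & -5.75 & -0.4 & 2.85 & 4 & 3.05 & 0 & -5.15
\end{array}
$$
Both polynomials are less than $-5$ for $|k|\geq3$. So $z_i-f(q_i)\geq0.05-o(1)$ outside the stated contact sets.
\end{proof}

\begin{lem}\label{lem:wedge}
Let $f$ be a roof and $g$ be a floor among the clause functions, ears, and links. If $i$ belongs to both contact sets, then
$$
\kappa_i(f)-\kappa_i(g)\geq 4\,|\beta_i(f)-\beta_i(g)|+1/5.
$$
\end{lem}
\begin{proof}
An odd index belongs to only one contact set, so $i$ is even. We read off the values below, up to $o(1)$, from the polynomials in the last proof. If $i\equiv2\pmod 8$, then $f$ is a clause function, with $(\beta,\kappa)=(0,0)$, while for $g$ this pair is $(\pm0.2,-1.1)$ or $(0.1,-1.05)$. The case $i\equiv6\pmod 8$ is symmetric. If $i\equiv0\pmod 4$, then $\beta_i(f)$ and $\beta_i(g)$ have the same sign and have absolute value $4.1$ or $4.2$, while $\kappa_i(f)-\kappa_i(g)\geq2.1$.
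\end{proof}

\section{Construction of the Polytope}\label{sec:polytope}

We now shrink the heights and define the targets. Closed and open curves will be treated together. Set
$$
v_i:=(q_i,\eta z_i),\qquad T_i:=\frac{v_{i+1}-v_i}{|v_{i+1}-v_i|},\qquad
w_i^\pm:=\frac{T_{i-1}-T_i}{2}\pm\frac{\theta^2}{32}\,(T_{i-1}+T_i).
$$
In the \emph{closed case}, $\Gamma$ is the closed polygon $v_1\dots v_Nv_1$, and all its vertices are called \emph{pinned}. In the \emph{open case}, $\Gamma$ is the path $v_0\dots v_K$, the pinned vertices are $v_1,\dots,v_{K-1}$, and we set $w_0:=-T_0$ and $w_K:=T_{K-1}$. In both cases $L_0:=L(\Gamma)$.

A bar over $T_i$, $w_i^\pm$, $w_0$, or $w_K$ indicates its value for $\eta=0$. This is a horizontal vector within $O(\eta)$ of the original one. If $q_i^\perp$ is the counterclockwise unit tangent to the unit circle at $q_i$, then
\begin{equation}\label{eq:wbar}
\ol w_i^\pm=\sin(\theta/2)\big(q_i\pm\tan(\alpha)\,q_i^\perp\big),\qquad\text{where}\quad\alpha=\big(1/8+o(1)\big)\theta.
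\end{equation}
Let $B_i:=T_{i-1}\times T_i/|T_{i-1}\times T_i|$ be the binormal at a pinned vertex $v_i$. It is orthogonal to $T_{i-1}$, $T_i$, and $w_i^\pm$, and $B_i=(0,0,1)+O(\eta)$.

For each roof or floor $f$, write the graph of $\eta f$ as $\langle\nu_f,x\rangle=d_f$. Here $\nu_f$ is the unit normal which points up for a roof and down for a floor. Then $\langle\nu_f,B_i\rangle$ is $1+O(\eta)$ for a roof and $-1+O(\eta)$ for a floor. Furthermore, if $I$ is the contact set of $f$, then
\begin{equation}\label{eq:support}
\langle\nu_f,v_i\rangle=d_f\quad\text{for } i\in I,\qquad
\langle\nu_f,v_i\rangle\leq d_f-\Omega(\eta)\quad\text{for } i\notin I.
\end{equation}
Our targets are the following:
\begin{enumerate}
\item the two \emph{pins} $\langle w_i^\pm,x-v_i\rangle\geq0$ at each pinned vertex $v_i$;
\item in the open case, the two \emph{ends} $\langle w_i,x-v_i\rangle\geq0$, for $i=0$, $K$;
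\item the \emph{tests} $\langle\nu_f,x\rangle\geq d_f+\epsilon$, where $f$ is a clause function or a link;
\item the \emph{ear targets} $\langle\nu_f,x\rangle\geq d_f-2\epsilon$, where $f$ is the ear at an odd index $i$ and $v_i$ is a vertex of $\Gamma$.
\end{enumerate}
The contact set of a pin or an end at $v_i$ is $\{i\}$. Every other vertex of $\Gamma$ is at distance $\Omega(1)$ from such a target. For pins this holds since $\alpha<\theta/4$, and for ends it holds since $K\theta=\pi/16$.

Write each target with a unit normal, and replace each of its four coefficients by an integer multiple of $\eta^8$ at distance at most $\eta^8$. We call the results the \emph{rounded targets}, and let $P$ be their polytope.

\begin{lem}\label{lem:bounded}
$P$ is bounded. Furthermore, suppose that a curve of length at most $7$ comes within distance $1$ of all the pins, ends, and tests, or of their rounded versions. Then it lies within distance $O(1)$ of $o$.
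\end{lem}
\begin{proof}
The two links of $\xi_1$ give tests with normals $(0,0,\pm1)+O(\eta)$. For $\eta=0$ the normals of the pins and ends are horizontal, and the angular gaps between them are at most $\pi-(K-1)\theta<\pi-1/6$. So for every unit vector $u$, one of these targets has a normal $\nu$ with $\langle\nu,u\rangle=\Omega(1)$, before and after rounding. The planes of all the targets are within distance $O(1)$ of $o$. For a point $x\neq o$ of $P$, take $u=x/|x|$. For a point $x\neq o$ of the curve, take $u=-x/|x|$. In either case we obtain $|x|=O(1)$.
\end{proof}

\begin{prop}\label{prop:facets}
$P$ is a convex body, and the planes of the rounded targets contain distinct facets of $P$.
\end{prop}
\begin{proof}
Use the coordinates $(q,z)\in\R^2\times\R$ for the point $(q,\eta z)$. In these coordinates each rounded target, after its inequality is multiplied by a positive number, has coefficients within $O(\eta)$ of a model inequality $G\geq0$. Here $G=\langle\ol w,q-q_i\rangle$ for a pin or an end at $v_i$ with normal $w$, $G=z-f(q)$ for a roof $f$, and $G=f(q)-z$ for a floor $f$. The gradient of each $G$ has length between $\Omega(1)$ and $O(1)$. So it suffices to find for each $G$ a point, at distance $O(1)$ from $o$, where $G=0$ and all the other model functions are at most $-\Omega(1)$. At the point $p_i:=(q_i,z_i)$, a model function vanishes if $i$ is in its contact set, and is at most $-\Omega(1)$ otherwise.

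The contact set of an ear is not contained in any other contact set. By (a) and (b), the same is true for a clause function. So in these cases we take the centroid of the points $p_i$ over the contact set.

In the other cases we start at such a centroid and move a distance $O(s)$. We choose $s=\Omega(1)$ so small that the functions which were negative remain at most $-\Omega(1)$. Thus we need to consider only the functions which vanish at the starting point.

For a link $f$ with contact set $\{i-1,i+1\}$, the only other such function comes from the ear $g$ at $i$. Suppose that both are floors, the other case being symmetric. Then $g-f$ vanishes on the line $q_{i-1}q_{i+1}$ and equals $0.05$ at $q_i$. Move $q$ a distance $s$ orthogonally to that line, away from $q_i$, and keep $z=f(q)$. Then $g(q)-z\leq-s/40$.

For an end, the only other vanishing function comes from one ear, and we move vertically by $s$.

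Finally consider the pin with normal $w_i^\pm$. Let $u:=\pm\cos(\alpha)q_i^\perp-\sin(\alpha)q_i$, and $q:=q_i+su$. By \eqref{eq:wbar}, the model function of this pin vanishes over $q$, while that of the other pin at $v_i$ is at most $-\Omega(s)$. Let $f$ be a roof or floor whose contact set contains $i$. By \eqref{eq:expansion},
$$
f(q)-z_i=s\left(\pm\beta_i(f)\frac{\cos(\alpha)}{\sin(\theta)}+\kappa_i(f)\frac{\sin(\alpha)}{1-\cos(\theta)}\right)
=\frac{s}{\theta}\left(\pm\beta_i(f)+\frac{\kappa_i(f)}{4}+o(1)\right).
$$
So by Lemma \ref{lem:wedge}, at $q$ each of these roofs exceeds each of these floors by at least $(1/20-o(1))s/\theta\geq2s$. Hence there is a height $z=z_i+O(s)$ which is at least $s$ below all these roofs, and at least $s$ above all these floors.
\end{proof}

\section{Short Curves from Satisfying Assignments}\label{sec:upper}

Here we show that, when $\Phi$ is satisfiable, a small deformation of $\Gamma$ is admissible for both problems in Theorem \ref{thm:main}.

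\begin{prop}\label{prop:upper}
Suppose that $\Phi$ is satisfiable. Then there is a curve of length $L_0+O(\eta^6)$, which is closed in the closed case, inspects $P$, and meets the plane of every facet of $P$.
\end{prop}
\begin{proof}
Fix a satisfying assignment. Set
$$
t_{a_j}=-t_{b_j}=t_{c_j}:=\begin{cases} \phantom{-}2\epsilon & \text{if $\xi_j$ is true},\\ -2\epsilon & \text{if $\xi_j$ is false}.\end{cases}
$$
Let $\gamma$ be the polygon obtained from $\Gamma$ by moving $v_i$ to $v_i+t_iB_i$ for these indices. The ends of each edge move orthogonally to that edge, by at most $2\epsilon$, and each edge has length $\Omega(1)$. So $L(\gamma)=L_0+O(\epsilon^2)=L_0+O(\eta^6)$.

Each vertex stays on the planes of its pins, and $v_0$, $v_K$ do not move. So $\gamma$ visits the pins and ends. By \eqref{eq:support}, it visits the test of a roof if a vertex in the contact set has moved up, and the test of a floor if such a vertex has moved down. This happens for the clause functions because the assignment is satisfying. It happens for the links because their two vertices move in opposite directions. Finally, each ear target contains both of the corresponding edges of $\gamma$. So $\gamma$ visits all the targets, and every point of $\gamma$ lies in some target.

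It remains to allow for rounding. The centroid $p$ of the vertices of $\Gamma$ is at distance $\Omega(\eta)$ from every target. Dilate $\gamma$ about $p$ by the factor $1+\eta^6$, which adds $O(\eta^6)$ to its length. A point of $\gamma$ which was in a target now lies in it at depth $\Omega(\eta^7)$. Hence it lies in the interior of the rounded target. So the new curve is disjoint from $P$ and visits every rounded target. By Lemma \ref{lem:inspect} and Proposition \ref{prop:facets} it inspects $P$. It also crosses the plane of each rounded target, since the vertices outside the contact set remain on the other side.
\end{proof}

\section{The Order of the Pins}\label{sec:order}

We turn to the converse. Call a curve $\gamma$ \emph{short} if $L(\gamma)\leq L_0+\tau$, it comes within distance $\tau$ of every pin, end, and test, and it is closed in the closed case. In this section and the next we fix a short curve $\gamma$. By Lemma \ref{lem:bounded}, $|\gamma|=O(1)$.

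Let $W$ be the family of normals $w_i^\pm$ of the pins, together with $w_0$ and $w_K$ in the open case. For $w\in W$, let $v(w)$ be the corresponding vertex of $\Gamma$. Mark a time when $\gamma$ is within $\tau$ of the corresponding target, and let $y(w)$ be the position of $\gamma$ at that time. Since $|w|\leq1$,
$$
s(w):=\langle w,y(w)-v(w)\rangle\geq-\tau.
$$
Since $w_i^++w_i^-=T_{i-1}-T_i$, we have $\sum_W w=0$, and summation by parts gives $\sum_W\langle w,v(w)\rangle=L_0$. Thus
\begin{equation}\label{eq:sum}
\sum_{w\in W}\langle w,y(w)\rangle=L_0+\sum_{w\in W}s(w).
\end{equation}
We will use the familiar device of bounding length from below by $\int\langle U,\gamma'\rangle$, where $U$ is a vector field along $\gamma$ with $|U|\leq1$. At first we do not know the order of the marked times, so we need a field which works for every order. It comes from the next lemma. We say that a set of normals \emph{splits} $i$ if it contains exactly one of $w_i^+$ and $w_i^-$.

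\begin{lem}\label{lem:sums}
Let $J\subset\{w_i^\pm\mid1\leq i\leq N/2\}$, and $U_J:=\ol T_{N/2}+\sum_{w\in J}\ol w$. Then $|U_J|\leq1$. If $J$ splits some index, then $|U_J|\leq1-\theta^2/20$.
\end{lem}
\begin{proof}
We use induction on the number of split indices. If there are none, then $U_J$ lies in the Minkowski sum of the point $\ol T_{N/2}$ and the segments $[o,\ol T_{i-1}-\ol T_i]$, $1\leq i\leq N/2$. This sum is the regular $N$-gon with vertices $\ol T_i$, which lies in the unit disk.

Next suppose that $J$ splits $i$. Let $J'$ and $J''$ be obtained from $J$ by omitting both of $w_i^\pm$ and by including both of them, respectively. By induction $U_{J'}$ and $U_{J''}$ lie in the unit disk. Their distance is $2\sin(\theta/2)$, so their midpoint has norm at most $\cos(\theta/2)$. Furthermore, $U_J$ differs from that midpoint by $\pm\theta^2(\ol T_{i-1}+\ol T_i)/32$. Hence
\begin{equation}\label{eq:gap}
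|U_J|\leq(1+\theta^2/16)\cos(\theta/2)\leq1-\theta^2/20,
\end{equation}
which completes the induction.
\end{proof}

\begin{lem}\label{lem:stops}
For each pinned vertex $v_i$, the marked times of $w_i^+$ and $w_i^-$ differ by $O(\eta)$, and $y(w_i^\pm)$ lie within $O(\eta)$ of the vertical line through $q_i$.
\end{lem}
\begin{proof}
In each case we will construct a field $U$ with
\begin{equation}\label{eq:U}
|U|\leq1,\qquad\text{and}\qquad\int\langle U,\gamma'\rangle=\sum_{w\in W}\langle\ol w,y(w)\rangle.
\end{equation}
The last sum is within $O(\eta)$ of \eqref{eq:sum}, and $L(\gamma)\leq L_0+\tau$. So $\int(1-|U|)+\sum_W s(w)\leq O(\eta)$. Since $s(w)\geq-\tau$, this yields
\begin{equation}\label{eq:coarse}
\int(1-|U|)=O(\eta),\qquad\text{and}\qquad s(w)=O(\eta)\quad\text{for all }w\in W.
\end{equation}

First consider the closed case. For $w=w_i^\pm$ with $1\leq i\leq N/2$, let $w^*:=w_{i+N/2}^\pm$. Then $\ol{w^*}=-\ol w$. Let $I(w)$ be the arc of the domain of $\gamma$ which runs from the marked time of $w^*$ to that of $w$. Set $U(t):=U_{J(t)}$, where $J(t):=\{w\mid t\in I(w)\}$. Then \eqref{eq:U} holds by Lemma \ref{lem:sums}, since the constant term $\ol T_{N/2}$ contributes nothing on a closed curve. On the symmetric difference of $I(w_i^+)$ and $I(w_i^-)$, the set $J(t)$ splits $i$. So by \eqref{eq:coarse} this difference has length $O(\eta)$.

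On the other hand, $|y(w)-y(w^*)|\geq2\cos(\alpha)-O(\eta)\geq1$. So the arcs $I(w_i^\pm)$ and their complements all have length at least $1$. It follows that the two arcs overlap, and together do not cover the circle. Hence their terminal points differ by $O(\eta)$, and so do their initial points. This proves the first assertion for $i$ and for $i+N/2$.

In the open case, let $J(t)\subset W$ consist of the normals whose marked time exceeds $t$, and set $U(t):=\sum_{w\in J(t)}\ol w$. The equality in \eqref{eq:U} holds because $\sum_W\ol w=0$. For the same reason, replacing $J(t)$ by its complement does not change $|U(t)|$. So in estimating $|U(t)|$ we may assume that $w_0\notin J(t)$. If also $w_K\notin J(t)$, then $|U(t)|\leq K\theta/\cos(\alpha)\leq1/4$ by \eqref{eq:wbar}. If $w_K\in J(t)$, then Lemma \ref{lem:sums} applies, because
$$
\ol w_K=\ol T_{K-1}=\ol T_{N/2}+\sum_{i=K}^{N/2}(\ol w_i^++\ol w_i^-).
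$$
Thus $|U|\leq1$ everywhere, and $|U|\leq1-\theta^2/20$ between the marked times of $w_i^+$ and $w_i^-$. Again \eqref{eq:coarse} gives the first assertion.

In both cases it follows that $y:=y(w_i^\pm)$ satisfies $\langle\ol w_i^+,y-q_i\rangle=O(\eta)$ and $\langle\ol w_i^-,y-q_i\rangle=O(\eta)$. By \eqref{eq:wbar}, this gives the second assertion.
\end{proof}

We call the arc of length $O(\eta)$ between the marked times of $w_i^\pm$ the \emph{stop} of $\gamma$ at $v_i$. In the open case, the stops at $v_0$ and $v_K$ consist of the marked times of $w_0$ and $w_K$.

\begin{prop}\label{prop:order}
The stops are disjoint. After reversing $\gamma$ if necessary, they occur in the same order as the vertices of $\Gamma$.
\end{prop}
\begin{proof}
Let $\ell:=2\sin(\theta/2)$. We claim that the distance in $\R^3$ between any two stops is at least $\ell-O(\eta)$, and is at least $3\ell/2$ if the corresponding vertices are not adjacent in $\Gamma$. For two pinned vertices this follows from Lemma \ref{lem:stops}.

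In the open case, the distance from $y(w_0)$ to the stop at a pinned vertex $v_i$ is at least $\langle\ol T_0,q_i-q_0\rangle-O(\eta)$. This inner product is $\ell$ for $i=1$, and is at least $(1+\cos(\theta))\ell$ for $i>1$. The same argument applies to $y(w_K)$. To compare the two ends, note that $\langle\ol T_{K-1},y(w_K)\rangle\geq0\geq\langle\ol T_0,y(w_0)\rangle$, since $\langle\ol T_{K-1},q_K\rangle=-\langle\ol T_0,q_0\rangle=\ell/2$. Therefore
$$
\big\langle\ol T_{K-1},y(w_K)-y(w_0)\big\rangle\geq\big\langle\ol T_0-\ol T_{K-1},y(w_0)\big\rangle
=2\sin\Big(\frac{(K-1)\theta}{2}\Big)\big\langle q_{K/2},y(w_0)\big\rangle.
$$
Here $L(\gamma)\leq1/4$, and $\gamma$ has a stop at $v_{K/2}$. So the last inner product is at least $1/2$. Hence $|y(w_K)-y(w_0)|\geq1/20\geq3\ell/2$, which proves the claim.

In particular the stops are disjoint. The number of gaps between successive stops equals the number $E$ of edges of $\Gamma$, while $L(\gamma)\leq E\ell+O(\eta)$. So by the claim every gap joins the stops of two adjacent vertices.
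\end{proof}

\section{Satisfying Assignments from Short Curves}\label{sec:lower}

Now that the order is known, we repeat the estimate with the vectors $w$ in place of $\ol w$. This reduces the error from $\eta$ to $\tau$. Let $x_i$ be the initial point of the stop at $v_i$, and $\gamma_i$ be the arc of $\gamma$ from $x_i$ to $x_{i+1}$. For each pinned vertex set
$$
t_i:=\langle x_i-v_i,B_i\rangle.
$$

\begin{lem}\label{lem:fine}
The part of $\gamma$ outside the arcs $\gamma_i$ has length $O(\tau)$, and $s(w)=O(\tau)$ for all $w\in W$. For each pinned vertex,
\begin{equation}\label{eq:binormal}
x_i=v_i+t_iB_i+O(\tau).
\end{equation}
Furthermore, if $x$ and $y$ are points of $\gamma_i$ in this order, then
\begin{equation}\label{eq:straight}
|y-x|-\langle T_i,y-x\rangle=O(\tau).
\end{equation}
\end{lem}
\begin{proof}
Set $U:=T_i$ between the stops at $v_i$ and $v_{i+1}$. During the stop at a pinned vertex $v_i$, set
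$$
U:=T_{i-1}-w_i^\pm=\Big(\frac12\mp\frac{\theta^2}{32}\Big)(T_{i-1}+T_i),
$$
where $w_i^\pm$ is the normal whose marked time comes first. By the second inequality in \eqref{eq:gap}, this vector has norm at most $1-\theta^2/20+O(\eta)\leq1-\Omega(1)$. In the open case, set $U:=0$ before the first stop and after the last one.

Then $|U|\leq1$, and $U$ is constant apart from a jump by $-w$ at the marked time of each $w\in W$. So $\int\langle U,\gamma'\rangle=\sum_W\langle w,y(w)\rangle$, and \eqref{eq:sum} gives
$$
\int\big(1-\langle U,\gamma'\rangle\big)+\sum_{w\in W}s(w)=L(\gamma)-L_0\leq\tau.
$$
The integrand is nonnegative and $s(w)\geq-\tau$. Hence the integral and all the numbers $s(w)$ are $O(\tau)$. In particular the stops, and the arcs where $U=0$, have length $O(\tau)$. Consequently $\int_{\gamma_i}(1-\langle T_i,\gamma'\rangle)=O(\tau)$, which gives \eqref{eq:straight}. It also follows that $\langle w_i^\pm,x_i-v_i\rangle=O(\tau)$ for both signs. The vectors $w_i^\pm$ are orthogonal to $B_i$ and span a parallelogram of area $\Omega(1)$. This gives \eqref{eq:binormal}.
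\end{proof}

The next lemma excludes a vertical drift of $\gamma$, which the pins alone control only weakly.

\begin{lem}\label{lem:close}
Each arc $\gamma_i$ lies within $O(\sqrt\tau)$ of the edge $v_iv_{i+1}$.
\end{lem}
\begin{proof}
By \eqref{eq:straight}, every point $y$ of $\gamma_i$ satisfies
$$
|y-x_i|+|x_{i+1}-y|\leq|x_{i+1}-x_i|+O(\tau).
$$
So $\gamma_i$ lies within $O(\sqrt\tau)$ of the segment $x_ix_{i+1}$. It remains to show that $x_i=v_i+O(\sqrt\tau)$.

Again by \eqref{eq:straight}, the component of $x_{i+1}-x_i$ orthogonal to $T_i$ is $O(\sqrt\tau)$. If $v_i$ and $v_{i+1}$ are both pinned, then by \eqref{eq:binormal} this component is $t_{i+1}B_{i+1}-t_iB_i+O(\tau)$. Since $B_i$ and $B_{i+1}$ are unit vectors which form an acute angle,
$$
|t_{i+1}-t_i|\leq\sqrt2\,|t_{i+1}B_{i+1}-t_iB_i|=O(\sqrt\tau).
$$
Hence, with $t:=t_1$,
\begin{equation}\label{eq:drift}
x_i=v_i+tB_i+O(\sqrt\tau)
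\end{equation}
at all pinned vertices. In the open case \eqref{eq:drift} also holds at the ends, if we set $B_0:=B_1$ and $B_K:=B_{K-1}$. Indeed, the component of $x_0-v_0$ along $T_0$ is $-s(w_0)=O(\tau)$, and its component orthogonal to $T_0$ is within $O(\sqrt\tau)$ of that of $x_1-v_1$. The other end is similar.

Let $f$ be the upper link of $\xi_1$. Since $\gamma$ comes within $\tau$ of its test, some $x_i$ satisfies $\langle\nu_f,x_i\rangle\geq d_f-O(\sqrt\tau)$. But $\langle\nu_f,v_i\rangle\leq d_f$ and $\langle\nu_f,B_i\rangle\geq1/2$. So \eqref{eq:drift} gives $t\geq-O(\sqrt\tau)$. In the same way the lower link gives $t\leq O(\sqrt\tau)$.
\end{proof}

The error $\sqrt\tau$ in the last lemma is larger than $\epsilon$, so that lemma does not tell us on which side of a vertex the curve passes. For this we use that the planes of the tests are transversal to the edges at their contact vertices, which makes the error linear in $\tau$.

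\begin{lem}\label{lem:signs}
Let $f$ be a clause function or a link. If $f$ is a roof, then $t_i>0$ for some $i$ in its contact set. If $f$ is a floor, then $t_i<0$ for some $i$ in its contact set.
\end{lem}
\begin{proof}
Write $\nu:=\nu_f$. Since $\gamma$ comes within $\tau$ of the test of $f$, Lemma \ref{lem:fine} shows that some arc $\gamma_k$ has a point $y$ with
$$
\langle\nu,y\rangle\geq d_f+\epsilon-O(\tau).
$$
As $\sqrt\tau=\eta^{5/2}$, it follows from Lemma \ref{lem:close} and \eqref{eq:support} that $k$ or $k+1$ is in the contact set. Only one of them can be, since the contact set consists of even indices. Call this index $i$, and note that $v_i$ is pinned. Let $T:=T_k$ if $i=k$, and $T:=-T_k$ if $i=k+1$, so that $T$ points from $v_i$ along the edge. By \eqref{eq:support}, $\lambda:=-\langle\nu,T\rangle=\Omega(\eta)$. Since $|T+\lambda\nu|^2=1-\lambda^2\leq1$, we obtain from \eqref{eq:straight} that
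$$
\lambda\langle\nu,y-x_i\rangle\leq|y-x_i|-\langle T,y-x_i\rangle=O(\tau).
$$
Therefore $\langle\nu,x_i\rangle\geq d_f+\epsilon-O(\tau/\eta)$. Now $\langle\nu,v_i\rangle=d_f$ and \eqref{eq:binormal} yield
$$
t_i\langle\nu,B_i\rangle\geq\eta^3-O(\eta^4)>0.
$$
This completes the proof, since $\langle\nu,B_i\rangle$ is positive for a roof and negative for a floor.
\end{proof}

\begin{prop}\label{prop:lower}
If there is a short curve, then $\Phi$ is satisfiable.
\end{prop}
\begin{proof}
Declare $\xi_j$ to be true precisely when $t_{a_j}>0$. By Lemma \ref{lem:signs}, every positive clause is satisfied. By the same lemma, each negative clause contains an index $j$ with $t_{c_j}<0$. The upper link of $\xi_j$ is a roof with contact set $\{b_j,c_j\}$, so $t_{b_j}>0$. The lower link is a floor with contact set $\{a_j,b_j\}$, so $t_{a_j}<0$. Thus $\xi_j$ is false, and the clause is satisfied.
\end{proof}

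\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Given a planar formula $\Phi$, construct $P$ as in Section \ref{sec:polytope}, for the closed or the open case as required. By Proposition \ref{prop:facets}, $P$ is a convex body whose facets correspond to the rounded targets. Their number satisfies $m\geq K=N/32$. After multiplication by $\eta^{-8}=N^{8r}$, the coefficients of the rounded targets are integers bounded by a fixed power of $N$, and hence of $m$.

The construction takes polynomial time. The signs $\sigma_e$ in Lemma \ref{lem:clauses} are determined by the order of the indices. All other data, including $L_0$, are given by explicit formulas involving sines, cosines, square roots, and arithmetic operations. These have bounded depth apart from sums of polynomially many terms, and all denominators are $\Omega(1)$. So they can be evaluated to accuracy $\eta^9$ in polynomial time.

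Let $L^*$ be either of the two optimal lengths in Theorem \ref{thm:main}. If $\Phi$ is satisfiable, then Proposition \ref{prop:upper} gives
\begin{equation}\label{eq:yes}
L^*\leq L_0+O(\eta^6)\leq L_0+\tau/4.
\end{equation}
Conversely, let $\gamma$ be admissible for either problem, with $L(\gamma)\leq L_0+\tau$. Then $\gamma$ visits all the rounded targets. This is obvious for problem (ii), and follows from Lemma \ref{lem:inspect} for problem (i). By Lemma \ref{lem:bounded}, $|\gamma|=O(1)$. So $\gamma$ comes within $O(\eta^8)\leq\tau$ of each of the original targets, which means that it is short. Then $\Phi$ is satisfiable by Proposition \ref{prop:lower}. So if $\Phi$ is not satisfiable, then
\begin{equation}\label{eq:no}
L^*\geq L_0+\tau.
\end{equation}
Since $L_0\leq7$, an approximation of $L^*$ within the factor $1+\tau/30$ distinguishes \eqref{eq:yes} from \eqref{eq:no}. Finally $\tau/30=N^{-5r}/30\geq m^{-C}$ for a sufficiently large absolute constant $C$. So the theorem follows from Lemma \ref{lem:sat}. \qed

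\begin{note}
In \cite{gw2021} a line of sight is allowed to meet the inspected surface only at its end point. Theorem \ref{thm:main} also holds for the infimum of the lengths under this stricter definition. Indeed the lower bound \eqref{eq:no} is unaffected, and the curve in Proposition \ref{prop:upper} is disjoint from $P$ and enters the interior of every rounded target.
\end{note}

\end{document}
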